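\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lone}[1]{\Vert #1\Vert_{L^{1}}}

\begin{document}

\title[Hidden Monotonicity of Nonlinear Hawkes Processes]{Hidden Monotonicity, Uniqueness and Large Deviation Bounds for Nonlinear Hawkes Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a nonlinear Hawkes process with a completely monotone kernel is order preserving whatever its rate function. Raising the rate function makes every point occur earlier, even when the rate function is decreasing, oscillating or discontinuous. The same holds for increasing rate functions and a class of signed kernels in which fast inhibition is followed by slower excitation. With no contraction condition and no moment condition on the kernel, we deduce a process-level law of large numbers and, for uniformly continuous rate functions, uniqueness of the stationary version for all but countably many baselines. For these kernels we also prove a one-sided form of the Br\'emaud--Massouli\'e theorem, which puts no restriction on the strength of inhibition. It comes with a central limit theorem and with finite-time large deviation bounds whose exponent is attained by the linear process.
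\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper proves a comparison principle for nonlinear Hawkes processes that are not monotone in the usual sense, and uses it to determine their long-time behavior. The interaction may be strong and the memory may be long.

Let $\Omega$ be the space of locally finite subsets of $\R$, with the vague topology and the shifts $\theta_{t}$. For a simple point process $N$ we write $N_{t}=N(0,t]$. A nonlinear Hawkes process \cite{Hawkes,Bremaud} with rate function $\lambda(\cdot)$ and kernel $h(\cdot)$ is a simple point process whose intensity at time $t$ is
\begin{equation}\label{dynamics}
\lambda(U_{t}),\qquad U_{t}=\sum_{\tau<t}h(t-\tau),
\end{equation}
where $\tau$ runs over the points of $N$. A \emph{stationary version} is a shift-invariant law $Q$ with intensity \eqref{dynamics} and finite mean rate $m(Q)=\E^{Q}[N_{1}]$.

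Zhu \cite{Zhu} proved a process-level large deviation principle when $h$ is positive and decreasing and $\lambda$ is increasing, Lipschitz and sublinear. The cost of a stationary law $Q$ with intensity $\hat{\lambda}$ is the entropy
\begin{equation}
H(Q)=\E^{Q}\int_{0}^{1}\left[\lambda(U_{s})-\hat{\lambda}_{s}+\hat{\lambda}_{s}\log\frac{\hat{\lambda}_{s}}{\lambda(U_{s})}\right]ds.
\end{equation}
It vanishes exactly at the stationary versions. The principle does not say how many of these there are, or whether the process selects one of them. These are the questions we address.

Let us recall what is known. Br\'emaud and Massouli\'e \cite{Bremaud} proved existence and uniqueness of a stationary version when $\lambda$ is $L$-Lipschitz and $L\Lone{h}<1$. Central limit theorems in this contractive regime are due to Zhu \cite{ZhuCLT} and, without moment conditions on $h$, to Cheng and Wang \cite{Cheng}. The contraction condition charges inhibition as much as excitation. It can be dropped when the memory is short: for bounded Lipschitz $\lambda$ if $\int_{0}^{\infty}t|h(t)|dt<\infty$ \cite{Bremaud}, and for $\lambda(u)=(\nu+u)^{+}$ if $h$ has compact support and $\Lone{h^{+}}<1$ \cite{Costa,Cattiaux}. For $h\geq0$ and increasing $\lambda$, Karabash \cite{Karabash} obtained a minimal stationary version, and uniqueness under conditions of first-moment type. Robert and Vignoud \cite{Robert} obtained existence for continuous rate functions from the Markov chain of interarrival times.

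For the power law $h(t)=(1+t)^{-p}$, the first moment is infinite when $p\leq2$. When $p\leq3/2$, even the analogue of the square summability condition for discrete-time chains \cite{Johansson} fails. The difficulty is real, since discrete-time chains with long memory can have several stationary laws \cite{Bramson,Hulse}. With neither contraction nor short memory, the remaining tool is monotonicity. The usual order, inclusion of configurations, needs both $h\geq0$ and $\lambda$ increasing. We show that another order is available.

Let $\mathcal{G}$ be the class of continuous integrable functions $g:[0,\infty)\to(0,\infty)$ that are $C^{1}$ on $(0,\infty)$ and satisfy
\begin{equation}
g'<0,\qquad\log(-g')\text{ is convex}.
\end{equation}
It contains every nonzero, bounded, integrable, completely monotone function. In particular it contains positive sums of exponentials and the Omori kernels $a(b+t)^{-p}$ with $a,b>0$ and $p>1$. Throughout the paper $\lambda\geq0$ is locally bounded, and one of the following holds.
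\begin{itemize}
\item[(A)] $h=g\in\mathcal{G}$, and $\lambda$ is an arbitrary Borel function on $[0,\infty)$.
\item[(B)] $h$ is real valued, continuous and integrable on $[0,\infty)$ and $C^{1}$ on $(0,\infty)$. For some $g\in\mathcal{G}$, the ratio $h'/g'$ is nondecreasing and bounded below. The function $\lambda$ is continuous and nondecreasing on $\R$.
\end{itemize}
Case (A) includes pure inhibition, which corresponds to a decreasing $\lambda$. Case (B) describes refractoriness followed by excitation. It includes every finite sum of exponentials whose negative terms decay faster than its positive terms; take $g$ exponential with an intermediate rate. It also includes $(t-b)e^{-t}$, with $g(t)=e^{-t}$, and
\begin{equation}\label{example}
h(t)=a(1+t)^{-p}-b(1+t)^{-q},\qquad a,b\geq0,\quad q>p>1,
\end{equation}
with $g(t)=(1+t)^{-q}$.

A \emph{history} is a locally finite set $\omega^{-}\subset(-\infty,0]$ with $\sum_{\tau\in\omega^{-}}(g+|h|)(-\tau)<\infty$. We write $P^{\omega^{-}}$ for the law of the process started from it, and $P^{\emptyset}$ when it is empty. Our main result is the following.

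\begin{theorem}[Comparison Principle]\label{comparison}
Assume \textup{(A)} or \textup{(B)}. Let $N$ and $N'$ be simple point processes on $(0,\infty)$ with the same history, and define $U$ and $U'$ by \eqref{dynamics}. Suppose that, in their own filtrations, $N$ has intensity at least $\lambda(U_{t})$ and $N'$ has intensity at most $\lambda(U'_{t})$. Then they can be coupled so that $N_{t}\geq N'_{t}$ for all $t\geq0$.
\end{theorem}

In particular, if $h\in\mathcal{G}$ and $\lambda_{1}\geq\lambda_{2}$ are any two rate functions, the first Hawkes process stays ahead of the second forever. Neither function has to be monotone.

The remaining results use an assumption that rules out extinction and runaway growth.
\begin{itemize}
\item[(C)] $\lambda$ is bounded away from zero in a neighborhood of $0$, and $\lambda(u)\leq\nu_{0}+\alpha_{0}u^{+}$ for some $\nu_{0},\alpha_{0}\geq0$ with $\alpha_{0}\Lone{h^{+}}<1$.
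\end{itemize}
The upper bound holds for every sublinear $\lambda$, however steep.

\begin{theorem}[Ergodic Theorem]\label{ergodic}
Assume \textup{(A)} or \textup{(B)}, and \textup{(C)}. There is an ergodic stationary version $Q_{*}$, with mean rate $m\in(0,\infty)$, such that $P^{\emptyset}$-almost surely
\begin{equation}
\frac{N_{t}}{t}\rightarrow m,\qquad\frac{1}{t}\int_{0}^{t}\delta_{\theta_{s}\omega}\,ds\rightarrow Q_{*}\quad\text{weakly}.
\end{equation}
No stationary version has a smaller mean rate.
\end{theorem}

The one-sided form of the contraction condition is that, for some $\alpha\geq0$,
\begin{equation}\label{onesided}
\lambda(v)-\lambda(u)\leq\alpha(v-u)\quad\text{for all }u\leq v,\qquad\rho:=\alpha\Lone{h^{+}}<1.
\end{equation}
It restricts neither the downward slope of $\lambda$ nor the negative part of $h$.

\begin{theorem}[Uniqueness]\label{uniqueness}
Assume \textup{(A)} or \textup{(B)}, and \textup{(C)}.

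\textup{(i)} If \eqref{onesided} holds, then $Q_{*}$ is the only stationary version.

\textup{(ii)} In case \textup{(A)}, the same is true if $\lambda(u)/u$ is nonincreasing on $(0,\infty)$.

\textup{(iii)} Suppose that $\lambda$ is uniformly continuous or, more generally, that
\begin{equation}\label{upperuc}
\lim_{\delta\downarrow0}\ \sup_{0\leq v-u\leq\delta}\left(\lambda(v)-\lambda(u)\right)=0.
\end{equation}
Then for all but countably many $\nu\geq0$, the Hawkes process with rate function $\lambda+\nu$ has exactly one stationary version.
\end{theorem}

In each of these cases the entropy $H$ has a unique minimizer. Under \eqref{onesided} we can also bound the deviations. Define
\begin{equation}
J_{\rho}(x)=x\log\frac{x}{1-\rho+\rho x}-(1-\rho)(x-1),\qquad x>0.
\end{equation}

\begin{theorem}[Large Deviation Bounds]\label{deviations}
Assume \textup{(A)} or \textup{(B)}, \textup{(C)} and \eqref{onesided}. For every history $\omega^{-}$ and every $t>0$, with $\mu=\E^{\omega^{-}}[N_{t}]$,
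\begin{align}
P^{\omega^{-}}(N_{t}\geq x\mu)&\leq e^{-\mu J_{\rho}(x)},\qquad x\geq1,\\
P^{\omega^{-}}(N_{t}\leq x\mu)&\leq e^{-\mu J_{\rho}(x)},\qquad 0<x\leq1.\nonumber
\end{align}
\end{theorem}

For $\lambda(u)=\nu+u$ and $h\geq0$ we have $m=\nu/(1-\rho)$, and $mJ_{\rho}(\cdot/m)$ is the large deviation rate of $N_{t}/t$ found by Bordenave and Torrisi \cite{Bordenave}. So the exponent cannot be improved at any $x$, and the linear process is the worst case.

\begin{theorem}[Central Limit Theorem]\label{clt}
Under the assumptions of Theorem \ref{deviations}, suppose also that $\lambda$ is Lipschitz, with any constant. Then under $Q_{*}$ the processes $t^{-1/2}(N_{st}-mst)_{0\leq s\leq1}$ converge weakly in $D[0,1]$ to $\sigma B$, where $B$ is a standard Brownian motion and $0\leq\sigma^{2}\leq m/(1-\rho)^{2}$.
\end{theorem}

For example, let $\lambda(u)=(\nu+u)^{+}$ with $\nu>0$, and let $h$ be the kernel \eqref{example} with $a<p-1$. Then we obtain uniqueness, the deviation bounds and the central limit theorem for every $p>1$ and every strength $b$ of inhibition. They also hold, with $\rho=0$, for $\lambda(u)=\nu e^{-u}$ and for $\lambda(u)=(\nu-u)^{+}$ with any Omori kernel.

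The idea is to compare two processes at their $n$th points rather than at equal times. Between points, the sum $\sum_{\tau}g(t-\tau)$ decreases through a continuum of levels. We show that the leading process passes through each level more slowly, because more of its sum comes from old points. It therefore accumulates more intensity at that level, whatever the value of $\lambda$ there.

Coupling through compensators is a classical way to order point processes; see Kwieci\'nski and Szekli \cite{Kwiecinski}. Complete monotonicity is known to give positivity and comparison for stochastic Volterra equations driven by Brownian motion \cite{Alfonsi,Canadas}. The obstacle for \eqref{dynamics} is that the lower process may have the higher jump rate and jump over the other. The order of Section \ref{seccomparison}, which removes this obstacle, is to our knowledge new.

Theorem \ref{comparison} is proved in Section \ref{seccomparison}, Theorem \ref{ergodic} in Section \ref{secergodic}, Theorem \ref{uniqueness} in Section \ref{secuniqueness}, and Theorems \ref{deviations} and \ref{clt} in Section \ref{secdeviations}.

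\section{Comparison Principle}\label{seccomparison}

We treat the two cases together. In case (A) put $c_{0}=0$. In case (B) choose $c_{0}\geq0$ with $h'/g'+c_{0}\geq1$. Let $k=h+c_{0}g$. Then $k'/g'$ is nondecreasing and at least $1$. Hence $k$ is integrable and decreases to zero, and
\begin{equation}\label{kbounds}
g\leq k,\qquad h\leq k,\qquad|h|\leq(1+c_{0})k,\qquad|h'|\leq(1+c_{0})|k'|.
\end{equation}
All kernels are given the value $0$ at $\infty$.

The first lemma is a form of the Hardy--Littlewood--P\'olya majorization inequality; see \cite{Marshall}.

\begin{lemma}\label{majorization}
Let $(a_{j})_{j\geq0}$ and $(a'_{j})_{j\geq0}$ be nondecreasing sequences in $[0,\infty]$ with
\begin{equation}
\infty>\sum_{j\geq i}g(a_{j})\geq\sum_{j\geq i}g(a'_{j})\qquad\text{for all }i\geq0.
\end{equation}
Let $q\geq0$ be nondecreasing and $f(t)=\int_{t}^{\infty}q(v)|g'(v)|dv$. Then $\sum_{j}f(a_{j})\geq\sum_{j}f(a'_{j})$.
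\end{lemma}

\begin{proof}
There is a measure $\chi$ on $[0,\infty)$ with $q(v)=\chi([0,v])$ for almost every $v$. By Fubini's theorem, $f(t)=\int\min\{g(t),g(v)\}\chi(dv)$. So it suffices to treat $f=\min\{g,c\}$ with $c>0$. Since $g(a_{j})$ is nonincreasing in $j$,
\begin{equation}
\sum_{j}\min\{g(a_{j}),c\}=\min_{i\geq0}\Big\{ic+\sum_{j\geq i}g(a_{j})\Big\}.
\end{equation}
The same formula holds for $a'$, and the claim follows.
\end{proof}

A \emph{state} is a sequence $x=(x_{j})_{j\geq0}$ with $0=x_{0}\leq x_{1}\leq\cdots\leq\infty$ and $\sum_{j}k(x_{j})<\infty$. It lists the ages of the points at the moment when a point occurs. For $s\geq0$ define
\begin{equation}
S_{i}^{x}(s)=\sum_{j\geq i}g(x_{j}+s),\qquad Z^{x}=S_{0}^{x},\qquad W^{x}(s)=\sum_{j\geq0}k(x_{j}+s).
\end{equation}
The function $Z^{x}$ is continuous and decreases strictly to zero. Until the next point, the argument of the rate function is $U^{x}=W^{x}-c_{0}Z^{x}$. If the next point comes after a time $s$, the new state is
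\begin{equation}
T_{s}x=(0,x_{0}+s,x_{1}+s,\ldots).
\end{equation}

We write $x\succeq x'$ if $Z^{x}(0)\geq Z^{x'}(0)$ and, for all $s,s'\geq0$,
\begin{equation}\label{order}
Z^{x}(s)\geq Z^{x'}(s')\quad\Longrightarrow\quad S_{i}^{x}(s)\geq S_{i}^{x'}(s')\text{ for all }i\geq0.
\end{equation}
The times $s$ and $s'$ in \eqref{order} are unrelated, which is what allows an arbitrary rate function. Every state satisfies $x\succeq x$ and $x\succeq o$, where $o=(0,\infty,\infty,\ldots)$ is the state with a single point.

\begin{lemma}\label{invariance}
Suppose that $x\succeq x'$ and $Z^{x}(s)\geq Z^{x'}(s')$. Then

\textup{(i)} $(W^{x}-Z^{x})(s)\geq(W^{x'}-Z^{x'})(s')$, and hence $W^{x}(s)\geq W^{x'}(s')$;

\textup{(ii)} $Z^{x}(s+u)\geq Z^{x'}(s'+u)$ for all $u\geq0$;

\textup{(iii)} $T_{s}x\succeq T_{s'}x'$.
\end{lemma}

\begin{proof}
By \eqref{order}, Lemma \ref{majorization} applies to $a_{j}=x_{j}+s$ and $a'_{j}=x'_{j}+s'$. The choice $q=k'/g'-1$ gives (i). The function $q(v)=g'(v+u)/g'(v)$ is nondecreasing because $\log(-g')$ is convex, and this choice gives (ii).

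For (iii), note that $Z^{T_{s}x}(u)=g(u)+Z^{x}(s+u)$. The required inequality at $u=0$ is therefore clear. Now suppose that
\begin{equation}\label{premise}
g(u)+Z^{x}(s+u)\geq g(u')+Z^{x'}(s'+u').
\end{equation}
We claim that $Z^{x}(s+u)\geq Z^{x'}(s'+u')$. If $u\geq u'$, this follows from \eqref{premise}, since $g(u)\leq g(u')$. If $u<u'$, then by (ii),
\begin{equation}
Z^{x}(s+u)\geq Z^{x'}(s'+u)\geq Z^{x'}(s'+u').
\end{equation}
The claim and \eqref{order} give, for every $i\geq0$,
\begin{equation}
S_{i+1}^{T_{s}x}(u)=S_{i}^{x}(s+u)\geq S_{i}^{x'}(s'+u')=S_{i+1}^{T_{s'}x'}(u').
\end{equation}
The inequality for the index $0$ is \eqref{premise} itself.
\end{proof}

\begin{remark}
Convexity of $\log(-g')$ is necessary for Lemma \ref{invariance}. For any decreasing $g$ we have $(0,0,\infty,\ldots)\succeq(0,a,\infty,\ldots)$. For these states, part \textup{(ii)} says that $y\mapsto g(g^{-1}(y)+u)$ is midpoint concave. Hence $g'(v+u)/g'(v)$ must be nondecreasing in $v$ for every $u$.
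\end{remark}

Next we bring in the rate function. For $r>0$ let
\begin{equation}
\Lambda^{x}(s)=\int_{0}^{s}\lambda(U^{x}(u))du,\qquad w(x,r)=\inf\{s:\Lambda^{x}(s)\geq r\}.
\end{equation}
If $E$ is a standard exponential variable, then $w(x,E)$ is the waiting time of the Hawkes process in the state $x$.

\begin{lemma}\label{hazard}
Let $x\succeq x'$, and define $\varphi(s)\geq0$ by $Z^{x}(\varphi(s))=Z^{x'}(s)$. Then
\begin{equation}\label{hazardineq}
\Lambda^{x}(\varphi(s))\geq\Lambda^{x}(\varphi(0))+\Lambda^{x'}(s),\qquad s\geq0.
\end{equation}
Consequently, if $w(x',r)\leq s'<\infty$, then $w(x,r)<\infty$, and $T_{s}x\succeq T_{s'}x'$ for every $s\leq w(x,r)$.
\end{lemma}

\begin{proof}
The function $\varphi$ is continuous and increasing. By Lemma \ref{invariance}(ii),
\begin{equation}
Z^{x}(\varphi(s)+u)\geq Z^{x'}(s+u)=Z^{x}(\varphi(s+u)).
\end{equation}
Thus $\varphi(s+u)\geq\varphi(s)+u$, so $\varphi^{-1}$ is $1$-Lipschitz. Moreover,
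\begin{equation}\label{ratecomparison}
\lambda(U^{x}(\varphi(u)))\geq\lambda(U^{x'}(u)).
\end{equation}
Indeed, in case (A) the two arguments are equal. In case (B) they are ordered by Lemma \ref{invariance}(i), and $\lambda$ is nondecreasing. Therefore
\begin{equation}
\int_{\varphi(0)}^{\varphi(s)}\lambda(U^{x}(v))dv\geq\int_{0}^{s}\lambda(U^{x}(\varphi(u)))du\geq\Lambda^{x'}(s),
\end{equation}
which is \eqref{hazardineq}.

If $w(x',r)\leq s'$, then \eqref{hazardineq} gives $w(x,r)\leq\varphi(s')$. Hence $Z^{x}(s)\geq Z^{x'}(s')$ for $s\leq w(x,r)$, and Lemma \ref{invariance}(iii) applies.
\end{proof}

For a configuration of points, write $W_{t}=\sum_{\tau\leq t}k(t-\tau)$. The next lemma is a more precise form of Theorem \ref{comparison}.

\begin{lemma}\label{coupling}
In the setting of Theorem \ref{comparison}, there is a coupling in which the $n$th points of $N$ and $N'$ satisfy
\begin{equation}\label{pathwise}
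\tau_{n}\leq\tau'_{n},\qquad W_{\tau_{n}}\geq W'_{\tau'_{n}},
\end{equation}
whenever $\tau'_{n}<\infty$. This remains true if the first point of $N$ is placed at $\tau_{1}=0$.
\end{lemma}

\begin{proof}
Take independent standard exponential variables $E_{1},E_{2},\ldots$. In each process, place the $n$th point at the first time when the intensity, integrated from the previous point, reaches $E_{n}$. For $n=1$ integrate from time $0$. This construction gives the correct laws. Let $\xi_{n}$ and $\xi'_{n}$ be the states at the $n$th points.

Before the first point the two processes have the same past, so $\tau_{1}\leq\tau'_{1}$. This is all that we use about $\tau_{1}$. If the history is empty, then $\xi_{1}=\xi'_{1}=o$. Otherwise $\xi_{1}=T_{s}x$ and $\xi'_{1}=T_{s'}x$ with $s\leq s'$, where $x$ is the state at the last point of the history. In both cases $\xi_{1}\succeq\xi'_{1}$, by Lemma \ref{invariance}(iii).

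The assumptions on the intensities give
\begin{equation}
\tau_{n+1}-\tau_{n}\leq w(\xi_{n},E_{n+1}),\qquad\tau'_{n+1}-\tau'_{n}\geq w(\xi'_{n},E_{n+1}).
\end{equation}
By Lemma \ref{hazard} and induction, $\tau_{n}<\infty$ and $\xi_{n}\succeq\xi'_{n}$ whenever $\tau'_{n}<\infty$. Lemma \ref{invariance}(i) now gives the second inequality in \eqref{pathwise}.

If the history $\omega^{-}$ is nonempty, the inequality $S_{n}^{\xi_{n}}(0)\geq S_{n}^{\xi'_{n}}(0)$ reads
\begin{equation}
\sum_{\tau\in\omega^{-}}g(\tau_{n}-\tau)\geq\sum_{\tau\in\omega^{-}}g(\tau'_{n}-\tau),
\end{equation}
and so $\tau_{n}\leq\tau'_{n}$. If it is empty, the inequality with index $n-1$ gives $\tau_{n}-\tau_{1}\leq\tau'_{n}-\tau'_{1}$, and again $\tau_{n}\leq\tau'_{n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
In the coupling of Lemma \ref{coupling}, $\tau'_{n}\leq t$ implies $\tau_{n}\leq t$.
\end{proof}

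\section{Ergodic Theorem}\label{secergodic}

From now on we assume (C). By \eqref{kbounds} there are $c,\delta_{0}>0$ such that $\lambda(U^{x}(s))\geq c$ whenever $W^{x}(s)\leq\delta_{0}$. Hence $w=w(x,r)$ is finite, and for every $M\geq0$,
\begin{equation}\label{gapbound}
(w-M)^{+}\leq\frac{r}{c}1_{\{w>M\}}+\frac{1}{\delta_{0}}\int_{M\wedge w}^{w}W^{x}(s)ds.
\end{equation}
Put $\Phi(x,r)=T_{w(x,r)}x$. By Lemma \ref{hazard}, $\Phi(\cdot,r)$ preserves $\succeq$.

Let $\bar{N}$ be the stationary linear Hawkes process with intensity $\nu_{0}+\alpha_{0}\sum_{\tau<t}h^{+}(t-\tau)$. By its cluster representation \cite{Oakes}, it exists and $\E[\bar{N}_{1}^{2}]<\infty$. By (C), the process with law $P^{\emptyset}$ can be realized as a thinning of $\bar{N}$. In particular, $(N_{t}/t)_{t\geq1}$ is uniformly integrable under $P^{\emptyset}$.

We use the following standard facts of Palm calculus; see \cite[Chapter 1]{Baccelli}, and \cite{Robert} for Hawkes processes. Let $Q$ be the law of a stationary, almost surely nonempty, simple point process with finite mean rate, whose intensity is a fixed function of the past. Under its Palm law $Q^{0}$, the points $\cdots<\tau_{0}=0<\tau_{1}<\cdots$ have stationary gaps with mean $1/m(Q)$, and the intensity on $(0,\infty)$ is given by the same function. The integrals $E_{n}$ of the intensity over $(\tau_{n-1},\tau_{n}]$ are standard exponential variables, each independent of the preceding gaps. Conversely, a law with stationary gaps of finite mean and with this intensity is the Palm law of such a $Q$, given by
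\begin{equation}\label{inversion}
\int FdQ=m(Q)\,\E^{Q^{0}}\int_{0}^{\tau_{1}}F(\theta_{s}\omega)ds,
\end{equation}
and $Q$ is ergodic if the gaps are.

A stationary version of \eqref{dynamics} is almost surely nonempty, because $\lambda(0)>0$. Under its Palm law, the states therefore satisfy $\xi_{n+1}=\Phi(\xi_{n},E_{n+1})$.

We also note that if $\xi_{n+1}=T_{w_{n}}\xi_{n}$ is any stationary sequence of states, then
\begin{equation}\label{mass}
\E\int_{0}^{w_{0}}W^{\xi_{0}}(s)ds=\Lone{k}.
\end{equation}
Indeed, with $\bar{k}(t)=\int_{t}^{\infty}k(s)ds$, stationarity turns the left side into the telescoping sum $\sum_{j}\E[\bar{k}(\xi_{0,j})-\bar{k}(\xi_{0,j+1})]$.

The stationary version will be built by backward iteration, as in Loynes \cite{Loynes}. Let $(E_{n})_{n\in\mathbb{Z}}$ be independent standard exponential variables. For $l\in\mathbb{Z}$ define
\begin{equation}
X_{l}^{l}=o,\qquad X_{n+1}^{l}=\Phi(X_{n}^{l},E_{n+1}),\qquad w_{n}^{l}=w(X_{n}^{l},E_{n+1}),\qquad n\geq l.
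\end{equation}

\begin{lemma}\label{loynes}
Almost surely, as $l\to-\infty$, $X_{n}^{l}$ converges coordinatewise to a state $X_{n}$. The functions $S_{i}^{X_{n}^{l}}$ and $W^{X_{n}^{l}}$ converge pointwise to those of $X_{n}$, and $w_{n}^{l}\to w_{n}:=w(X_{n},E_{n+1})$. Moreover, $X_{n+1}=\Phi(X_{n},E_{n+1})$ and $0<\E[w_{0}]<\infty$.
\end{lemma}

\begin{proof}
Since $X_{l}^{l-1}\succeq o$, we have $X_{n}^{l-1}\succeq X_{n}^{l}$. We may take the $E_{n}$ to be the integrated intensities of $\bar{N}$ under its Palm law. Let $\bar{X}_{n}$ be the states of $\bar{N}$. By (C), its gaps are at most $w(\bar{X}_{n},E_{n+1})$. Lemma \ref{hazard} then gives $\bar{X}_{n}\succeq X_{n}^{l}$.

It follows that $S_{i}^{X_{n}^{l}}(0)$ increases to a finite limit as $l\to-\infty$. Taking differences in $i$, each coordinate $X_{n,j}^{l}$ converges to some $X_{n,j}\in[0,\infty]$. Lemma \ref{majorization}, applied to the sequences indexed by $j\geq i$, gives
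\begin{equation}
\sup_{l}\sum_{j\geq i}k(X_{n,j}^{l})\leq\sum_{j\geq i}k(\bar{X}_{n,j})\rightarrow0\qquad\text{as }i\to\infty.
\end{equation}
Hence $X_{n}$ is a state, and the functions $S_{i}$, $W$ and $U$ converge pointwise and boundedly.

Next we show that $\Lambda^{X_{n}^{l}}\to\Lambda^{X_{n}}$ pointwise. For continuous $\lambda$ this follows by bounded convergence. In case (A), the function $|g'|$ is convex and integrable, hence nonincreasing. So $Z^{x}$ decreases at rate at least $|g'(s)|$ on $[0,s]$. For every continuous $\tilde{\lambda}$, therefore,
\begin{equation}
\int_{0}^{s}|\lambda-\tilde{\lambda}|(Z^{x}(u))du\leq\frac{1}{|g'(s)|}\int_{0}^{Z^{x}(0)}|\lambda-\tilde{\lambda}|(z)dz.
\end{equation}
Approximating $\lambda$ in $L^{1}[0,Z^{\bar{X}_{n}}(0)]$ proves the convergence for Borel $\lambda$.

Thus $w(X_{n}^{l},r)\to w(X_{n},r)$ at every continuity point $r$ of $w(X_{n},\cdot)$. The other values of $r$ form a countable set, and $E_{n+1}$ is independent of $X_{n}$. So $w_{n}^{l}\to w_{n}$ almost surely, and $X_{n+1}=T_{w_{n}}X_{n}$. Finally $w_{0}>0$, and \eqref{gapbound} with $M=0$ and \eqref{mass} give $\E[w_{0}]\leq1/c+\Lone{k}/\delta_{0}$.
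\end{proof}

The state $X_{n}$ is a fixed function of $(E_{n},E_{n-1},\ldots)$. So the gaps $w_{n}$ are stationary and ergodic, and the corresponding point process has intensity \eqref{dynamics}. Formula \eqref{inversion} defines an ergodic stationary version $Q_{*}$ with mean rate $m=1/\E[w_{0}]$.

\begin{lemma}\label{minimal}
Let $Q$ be a stationary version, with states $\xi_{n}$ and integrated intensities $E_{n}$ under $Q^{0}$. Construct $X_{n}$ from these $E_{n}$. Then $\xi_{n}\succeq X_{n}$ and $m(Q)\geq m$. If $W^{\xi_{0}}(0)=W^{X_{0}}(0)$ almost surely, then $Q=Q_{*}$.
\end{lemma}

\begin{proof}
From $\xi_{l}\succeq o$ and $X_{l}\succeq o$ we get $\xi_{n}\succeq X_{n}^{l}$ and $X_{n}\succeq X_{n}^{l}$. The latter gives $Z^{X_{n}}\geq Z^{X_{n}^{l}}$, by Lemma \ref{invariance}(ii). So $Z^{\xi_{n}}(s)\geq Z^{X_{n}}(s')$ implies $S_{i}^{\xi_{n}}(s)\geq S_{i}^{X_{n}^{l}}(s')$ for all $i$ and $l$. Letting $l\to-\infty$ gives $\xi_{n}\succeq X_{n}$.

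Since $S_{i}^{\xi_{0}}(0)\geq S_{i}^{X_{0}}(0)$ for every $i$, we have $\xi_{0,j}\leq X_{0,j}$ for infinitely many $j$. By Birkhoff's theorem, $\lim_{j}\xi_{0,j}/j\leq1/m$ almost surely. The limit has mean $1/m(Q)$, so $m(Q)\geq m$.

Suppose that $W^{\xi_{0}}(0)=W^{X_{0}}(0)$ almost surely. By Lemma \ref{invariance}(i) and stationarity, $Z^{\xi_{n}}(0)=Z^{X_{n}}(0)$ for all $n$. Equivalently, $S_{1}^{\xi_{n}}(0)=S_{1}^{X_{n}}(0)$. Subtracting $S_{2}^{\xi_{n}}(0)\geq S_{2}^{X_{n}}(0)$ gives $\xi_{n,1}\geq X_{n,1}$. Thus every gap of $\xi$ is at least the corresponding gap of $X$, and $\xi_{n,j}\geq X_{n,j}$ for all $j$. Since the sums $Z$ agree, all these inequalities are equalities. The Palm laws coincide, and so $Q=Q_{*}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ergodic}]
Only the convergence remains to be proved. Under $P^{\emptyset}$, the states at the points $\tau_{1},\tau_{2},\ldots$ can be realized as $X_{1}^{1},X_{2}^{1},\ldots$.

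Let $\zeta_{n}^{l}$ be real functions of $(E_{j})$ such that shifting $(E_{j})$ shifts both indices, and suppose that $\zeta_{n}^{l}\to\zeta_{n}$ almost surely as $l\to-\infty$. Then
\begin{equation}\label{density}
\frac{1}{n}\sum_{j=1}^{n}\min\{1,|\zeta_{j}^{1}-\zeta_{j}|\}\rightarrow0\qquad\text{a.s.}
\end{equation}
Indeed, for $j>i$ the $j$th term is at most $\sup_{l\leq j-i}\min\{1,|\zeta_{j}^{l}-\zeta_{j}|\}$. This is a stationary ergodic sequence in $j$, and its mean tends to zero as $i\to\infty$.

Now sum \eqref{gapbound} over the gaps $w_{1}^{1},\ldots,w_{n}^{1}$. Each of the first $n$ points contributes at most $\bar{k}(M)$ to the sum of the integrals. For the other term we use the Cauchy--Schwarz inequality and \eqref{density} with $\zeta_{n}^{l}=w_{n}^{l}$. This gives, almost surely,
\begin{equation}\label{ui}
\limsup_{n\to\infty}\frac{1}{n}\sum_{j=1}^{n}(w_{j}^{1}-M)^{+}\leq\frac{\sqrt{2\,\mathbb{P}(w_{0}>M-1)}}{c}+\frac{\bar{k}(M)}{\delta_{0}},
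\end{equation}
and the right side tends to zero as $M\to\infty$.

Let $\omega_{n}^{l}$ be the whole configuration generated by the chain $X^{l}$, translated so that the point with index $n$ is at the origin. Every gap converges as $l\to-\infty$, so $\omega_{n}^{l}$ converges vaguely to the corresponding configuration of $X$. For bounded continuous $F$, the variables
\begin{equation}
\zeta_{n}^{l}=\int_{0}^{w_{n}^{l}}F(\theta_{s}\omega_{n}^{l})ds
\end{equation}
therefore converge, and $|\zeta_{n}^{l}|\leq\Vert F\Vert_{L^{\infty}}w_{n}^{l}$. By \eqref{density}, \eqref{ui}, Birkhoff's theorem and \eqref{inversion},
\begin{equation}
\frac{1}{n}\int_{\tau_{1}}^{\tau_{n+1}}F(\theta_{s}\omega)ds=\frac{1}{n}\sum_{j=1}^{n}\zeta_{j}^{1}\rightarrow\E[\zeta_{0}]=\frac{1}{m}\int FdQ_{*}\qquad\text{a.s.}
\end{equation}
The choice $F=1$ gives $\tau_{n}/n\to1/m$, and hence $N_{t}/t\to m$. A countable convergence-determining class of functions $F$ gives the second assertion.
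\end{proof}

Let $\pi$ be the law of $W^{X_{0}}(0)$. Taking $\zeta_{n}^{l}=f(W^{X_{n}^{l}}(0))$ in \eqref{density} shows that, for bounded continuous $f$,
\begin{equation}\label{eventlln}
\frac{1}{n}\sum_{j=1}^{n}f(W_{\tau_{j}})\rightarrow\pi(f)\qquad P^{\emptyset}\text{-a.s.}
\end{equation}

\section{Uniqueness}\label{secuniqueness}

For $\epsilon\geq0$, the rate function $\lambda+\epsilon$ satisfies our assumptions. We write $P_{\epsilon}^{\emptyset}$, $m_{\epsilon}$ and $\pi_{\epsilon}$ for the objects attached to it. Lemma \ref{minimal} bounds every stationary version from below. The next lemma bounds it from above.

\begin{lemma}\label{sandwich}
Assume \eqref{upperuc}. Let $f$ be bounded, nondecreasing and Lipschitz. Then $\E^{Q^{0}}[f(W_{0})]\leq\pi_{\epsilon}(f)$ for every stationary version $Q$ and every $\epsilon>0$.
\end{lemma}

\begin{proof}
By conditioning on the past under $Q^{0}$ and using Fatou's lemma, it suffices to show that for every history $\omega^{-}$,
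\begin{equation}\label{limsupf}
\limsup_{n\to\infty}\frac{1}{n}\sum_{j=1}^{n}f(W_{\tau_{j}})\leq\pi_{\epsilon}(f)\qquad P^{\omega^{-}}\text{-a.s.}
\end{equation}
Let $N'$ consist of the points of $N$ in $(0,\infty)$, and compute $U'$ and $W'$ from these points alone. The differences $U_{t}-U'_{t}$ and $W_{t}-W'_{t}$ are deterministic and tend to zero. The first can be negative only in case (B), where $\lambda$ is nondecreasing. So by \eqref{upperuc} there is a time $t_{0}$ after which the intensity of $N'$ is at most $\lambda(U'_{t})+\epsilon$.

Let $N''$ agree with $N'$ up to time $t_{0}$, and then evolve as a Hawkes process with rate function $\lambda+\epsilon$. By Lemma \ref{coupling}, applied from time $t_{0}$, we may assume that $W'$ at the $j$th point of $N'$ is at most $W''$ at the $j$th point of $N''$.

On $(0,t_{0}]$, the law of $N''$ is absolutely continuous with respect to the Poisson law. The latter is equivalent there to $P_{\epsilon}^{\emptyset}$, whose intensity is strictly positive. Hence the whole law of $N''$ is absolutely continuous with respect to $P_{\epsilon}^{\emptyset}$. So \eqref{eventlln} holds for $N''$, with limit $\pi_{\epsilon}(f)$, and \eqref{limsupf} follows.
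\end{proof}

\begin{proof}[Proof of Theorem \ref{uniqueness}\textup{(iii)}]
Let $f(u)=u/(1+u)$. Lemma \ref{sandwich}, applied to $\lambda+\nu$ and its version $Q_{*}$, shows that $\nu\mapsto\pi_{\nu}(f)$ is nondecreasing. It is thus right continuous outside a countable set. At a point $\nu$ of right continuity, every stationary version $Q$ for $\lambda+\nu$ satisfies $\E^{Q^{0}}[f(W_{0})]\leq\pi_{\nu}(f)$. In the coupling of Lemma \ref{minimal} we have $W^{\xi_{0}}(0)\geq W^{X_{0}}(0)$. Since $f$ is strictly increasing, equality holds almost surely, and that lemma gives uniqueness.
\end{proof}

The use of a monotone parameter to confine nonuniqueness to a countable set is borrowed from the theory of ferromagnets; compare \cite{Lebowitz}.

\begin{proof}[Proof of Theorem \ref{uniqueness}\textup{(ii)}]
Here $U=W=Z$. Let $z_{*}=\sup\{z:\lambda(z)>0\}\in(0,\infty]$. On $(0,z_{*})$ the function $\psi(z)=z/\lambda(z)$ is finite, positive and nondecreasing, and $\psi(0+)=0$ by (C). Put $p^{x}(u)=\psi(Z^{x}(w(x,u)))$ for $u>0$. This function is positive and tends to zero as $u\to\infty$. The substitution $u=\Lambda^{x}(s)$ gives, for $r>0$,
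\begin{equation}\label{area}
\int_{0}^{w(x,r)}Z^{x}(s)ds=\int_{0}^{\infty}Z^{x}(s)1_{\{Z^{x}(s)\geq z_{*}\}}ds+\int_{0}^{r}p^{x}(u)du.
\end{equation}

Let $Q$ be a stationary version, and take $x=\xi_{0}$ and $x'=X_{0}$ as in Lemma \ref{minimal}. Then $Z^{x}\geq Z^{x'}$ by Lemma \ref{invariance}(ii). With $d=\Lambda^{x}(\varphi(0))$, inequality \eqref{hazardineq} gives
\begin{equation}\label{pchain}
p^{x}(u)\geq p^{x}(u+d)\geq p^{x'}(u).
\end{equation}
So both terms on the right of \eqref{area} are at least as large for $x$ as for $x'$. On the other hand, by \eqref{mass}, the left side with $r=E_{1}$ has mean $\Lone{h}$ for both states. Since $E_{1}$ is independent of $(x,x')$, it follows that almost surely the first terms agree and $p^{x}=p^{x'}$ almost everywhere.

By \eqref{pchain}, $p^{x}(u)=p^{x}(u+d)$ for almost every $u$. As $p^{x}$ is positive and tends to zero, $d=0$. Suppose that $Z^{x}(0)>Z^{x'}(0)$. Then $d=0$ forces $Z^{x'}(0)\geq z_{*}$, and the first term in \eqref{area} is strictly larger for $x$. This is a contradiction. Hence $Z^{\xi_{0}}(0)=Z^{X_{0}}(0)$ almost surely, and $Q=Q_{*}$ by Lemma \ref{minimal}.
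\end{proof}

For part (i) we estimate the effect of one extra point. Fix a history $\omega^{-}$, a time $t$, and a bounded measurable function $F$ of the configuration in $(0,t]$. For $s\leq t$ and a finite set $\eta\subset(0,s]$, let $V_{s}(\eta)$ be the expectation of $F$ when the process follows \eqref{dynamics} after time $s$ from the past $\omega^{-}\cup\eta$. For $\eta\subset(0,s)$ put
\begin{equation}
D_{s}(\eta)=V_{s}(\eta\cup\{s\})-V_{s}(\eta).
\end{equation}
Conditioning on the next point gives, with $U$ computed from $\omega^{-}\cup\eta$,
\begin{equation}
V_{s}(\eta)=e^{-\int_{s}^{t}\lambda(U_{v})dv}F(\eta)+\int_{s}^{t}\lambda(U_{u})e^{-\int_{s}^{u}\lambda(U_{v})dv}V_{u}(\eta\cup\{u\})du.
\end{equation}
Differentiating in $s$, we find that along every configuration
\begin{equation}\label{duhamel}
dV_{s}=D_{s}\left(dN_{s}-\lambda(U_{s})ds\right),
\end{equation}
where $D_{s}$ is evaluated at the points before $s$. This identity is pathwise, so we may integrate it under other laws. By (C), all laws used below have finitely many points in $(0,t]$ on average.

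Given $s$ and $\eta$, let $\tilde{N}$ coincide with $\eta$ up to time $s$ and afterwards have intensity
\begin{equation}
\lambda(\tilde{U}_{u}+h(u-s))=:\lambda(\tilde{U}_{u})+b_{u}.
\end{equation}
Thus $\tilde{N}$ feels an extra point at $s$ but does not contain it. Let $\kappa=\alpha h^{+}$. In both cases (A) and (B), condition \eqref{onesided} gives $b_{u}\leq\kappa(u-s)$. By the definition of $V$ and by \eqref{duhamel}, for $s\leq v\leq t$,
\begin{equation}\label{extra}
V_{s}(\eta\cup\{s\})=\tilde{\E}[F(\tilde{N}\cup\{s\})],\qquad\tilde{\E}[V_{v}]=V_{s}(\eta)+\tilde{\E}\int_{s}^{v}D_{u}b_{u}du.
\end{equation}
We have no useful lower bound on $b_{u}$. None is needed, because the comparison principle fixes the sign of $D_{u}$.

\begin{lemma}\label{response}
Assume \eqref{onesided}, and let $M'>0$.

\textup{(i)} If $F=M'\wedge N_{t}$, then $0\leq D\leq1/(1-\rho)$.

\textup{(ii)} If $F=M'\wedge\sum_{0<\tau\leq t}(W_{\tau}\wedge M)$ with $M>0$, then $0\leq D\leq K_{M}$, where $K_{M}$ does not depend on $t$, $M'$ or $\omega^{-}$.
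\end{lemma}

\begin{proof}
Apply Lemma \ref{coupling} from time $s$, with the first point of the upper process placed at $s$. By \eqref{pathwise}, $D\geq0$ in both cases. Since $F$ is bounded, $\bar{D}=\sup_{s,\eta}D_{s}(\eta)$ is finite. Now \eqref{extra} with $v=t$ gives
\begin{equation}\label{closing}
D_{s}(\eta)\leq\tilde{\E}\left[F(\tilde{N}\cup\{s\})-F(\tilde{N})\right]+\rho\bar{D}.
\end{equation}
In case (i) the difference in brackets is at most $1$. In case (ii) it is at most
\begin{equation}
M+\sum_{\tau\in\tilde{N},\,\tau>s}k(\tau-s)1_{\{\tilde{W}_{\tau-}\leq M\}}.
\end{equation}
When $\tilde{W}_{u-}\leq M$, the intensity of $\tilde{N}$ is at most $C_{M}=\nu_{0}+\alpha_{0}(M+k(0))$. So the expectation in \eqref{closing} is at most $M+C_{M}\Lone{k}$. Taking the supremum in \eqref{closing} and using $\rho<1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniqueness}\textup{(i)}]
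Let $f(u)=u\wedge M$, and take $F$ as in Lemma \ref{response}(ii) with the empty history. Integrating \eqref{duhamel} under $P_{\epsilon}^{\emptyset}$ and letting $M'\to\infty$ gives
\begin{equation}
\E_{\epsilon}^{\emptyset}\sum_{0<\tau\leq t}f(W_{\tau})\leq\E^{\emptyset}\sum_{0<\tau\leq t}f(W_{\tau})+\epsilon K_{M}t.
\end{equation}
Divide by $t$ and let $t\to\infty$. By Theorem \ref{ergodic}, \eqref{eventlln} and uniform integrability,
\begin{equation}
m_{\epsilon}\pi_{\epsilon}(f)\leq m\pi(f)+\epsilon K_{M}.
\end{equation}
Theorem \ref{comparison} gives $m_{\epsilon}\geq m$, so $\pi_{\epsilon}(f)\leq\pi(f)+\epsilon K_{M}/m$.

Condition \eqref{onesided} implies \eqref{upperuc}. By Lemma \ref{sandwich}, every stationary version $Q$ therefore satisfies $\E^{Q^{0}}[W_{0}\wedge M]\leq\E[W^{X_{0}}(0)\wedge M]$ for all $M$. Since $W^{\xi_{0}}(0)\geq W^{X_{0}}(0)$, equality holds almost surely. Lemma \ref{minimal} gives $Q=Q_{*}$.
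\end{proof}

\section{Deviation Estimates}\label{secdeviations}

In this section we assume \eqref{onesided}. For $\gamma\in\R$ with $\rho e^{\gamma}<1$, let
\begin{equation}
\beta=\gamma-\rho(e^{\gamma}-1).
\end{equation}
On this range $\beta$ is increasing in $\gamma$ and has the same sign as $\gamma$. Fix an integer $M\geq1$. Let $G=N_{t}\wedge M$ and $F=e^{\beta G}$, and define
\begin{equation}
\gamma_{s}(\eta)=\log V_{s}(\eta\cup\{s\})-\log V_{s}(\eta).
\end{equation}

\begin{lemma}\label{tilt}
The number $\gamma_{s}(\eta)$ lies between $0$ and $\gamma$.
\end{lemma}

\begin{proof}
Clearly $|\gamma_{s}|\leq|\beta|M$. Suppose first that $\gamma\geq0$. Then $\gamma_{s}\geq0$ by Lemma \ref{coupling}. Let $\Gamma(s)$ be the larger of $\gamma$ and the supremum of $\gamma_{u}(\eta)$ over $u\in[s,t]$ and all $\eta$. By \eqref{extra}, the function $R(v)=\tilde{\E}[V_{v}]$ satisfies, for almost every $v$,
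\begin{equation}\label{Rprime}
R'(v)=\tilde{\E}\left[V_{v}(e^{\gamma_{v}}-1)b_{v}\right]\leq\kappa(v-s)(e^{\Gamma(v)}-1)R(v).
\end{equation}
Also $R(s)=V_{s}(\eta)$ and $V_{s}(\eta\cup\{s\})\leq e^{\beta}R(t)$. Therefore
\begin{align}\label{gronwall}
\gamma_{s}(\eta)&\leq\beta+\int_{s}^{t}\kappa(v-s)(e^{\Gamma(v)}-1)dv\\
&\leq\gamma+\Vert\kappa\Vert_{L^{\infty}}\int_{s}^{t}(e^{\Gamma(v)}-e^{\gamma})dv.\nonumber
\end{align}
The last expression is nonincreasing in $s$ and at least $\gamma$, so it also bounds $\Gamma(s)$. Since $\Gamma$ is bounded, Gronwall's lemma gives $\Gamma\equiv\gamma$.

If $\gamma<0$, then $\gamma_{s}\leq0$ by Lemma \ref{coupling}. Let $\Gamma(s)$ be the smaller of $\gamma$ and the corresponding infimum. Now $e^{\gamma_{v}}-1\leq0$ and $V_{s}(\eta\cup\{s\})\geq e^{\beta}R(t)$. So \eqref{Rprime} and \eqref{gronwall} hold with the inequalities reversed, and again $\Gamma\equiv\gamma$.
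\end{proof}

\begin{proof}[Proof of Theorem \ref{deviations}]
We use Herbst's argument; see \cite{Ledoux}. Let $\Psi(\beta)=\log\E^{\omega^{-}}[e^{\beta G}]$, and let $\hat{P}$ have density $e^{\beta G-\Psi(\beta)}=V_{t}/V_{0}$ with respect to $P^{\omega^{-}}$. By \eqref{duhamel},
\begin{equation}
\log\frac{V_{t}}{V_{0}}=\int_{0}^{t}\gamma_{s}dN_{s}-\int_{0}^{t}(e^{\gamma_{s}}-1)\lambda(U_{s})ds.
\end{equation}
By Girsanov's theorem, $N$ has intensity $e^{\gamma_{s}}\lambda(U_{s})$ under $\hat{P}$. The function $u-1+e^{-u}$ decreases on $(-\infty,0]$ and increases on $[0,\infty)$, and $\gamma_{s}=0$ once $M$ points have occurred. So Lemma \ref{tilt} gives
\begin{equation}\label{herbst}
\beta\Psi'(\beta)-\Psi(\beta)=\hat{\E}\int_{0}^{t}(\gamma_{s}-1+e^{-\gamma_{s}})dN_{s}\leq(\gamma-1+e^{-\gamma})\Psi'(\beta),
\end{equation}
where we used $\hat{\E}[G]=\Psi'(\beta)$.

Put $y=e^{\gamma}-1$. Then $d\beta/dy=e^{-\gamma}-\rho$ and $\beta-(\gamma-1+e^{-\gamma})=y\,d\beta/dy$. Thus \eqref{herbst} says that $y\,d\Psi/dy\leq\Psi$. Hence $\Psi/y$ is nonincreasing on each side of $y=0$, and its limit at $0$ is $(1-\rho)\E^{\omega^{-}}[G]$. For both signs of $y$ we conclude that $\Psi\leq(1-\rho)\E^{\omega^{-}}[G]\,y$. Letting $M\to\infty$,
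\begin{equation}
\log\E^{\omega^{-}}[e^{\beta N_{t}}]\leq(1-\rho)\mu(e^{\gamma}-1).
\end{equation}
Choose $e^{\gamma}=x/(1-\rho+\rho x)$. Then $\rho e^{\gamma}<1$, the number $\beta$ has the sign of $x-1$, and $\beta x-(1-\rho)(e^{\gamma}-1)=J_{\rho}(x)$. Markov's inequality gives both bounds.
\end{proof}

For the central limit theorem we use the following result of Peligrad and Utev \cite{Peligrad}. Let $\Sigma_{n}$ be the partial sums of a centered, square integrable, stationary ergodic sequence adapted to a stationary filtration $(\mathcal{F}_{n})$. If
\begin{equation}\label{mw}
\sum_{n\geq1}n^{-3/2}\Vert\E[\Sigma_{n}|\mathcal{F}_{0}]\Vert_{2}<\infty,
\end{equation}
then $\sigma^{2}=\lim_{n}\E[\Sigma_{n}^{2}]/n$ exists, and $n^{-1/2}\Sigma_{[n\cdot]}$ converges weakly to $\sigma B$.

\begin{proof}[Proof of Theorem \ref{clt}]
Let $K=1/(1-\rho)$, and let $L$ be the Lipschitz constant of $\lambda$. Let $\omega_{1}$ and $\omega_{2}$ be histories. We use \eqref{duhamel} for $\omega_{1}$, integrate it under $P^{\omega_{1}}$ and $P^{\omega_{2}}$, apply Lemma \ref{response}(i), and let $M'\to\infty$. This gives
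\begin{equation}\label{twobounds}
\operatorname{Var}^{\omega_{1}}(N_{t})\leq K^{2}\E^{\omega_{1}}[N_{t}],\qquad\left|\E^{\omega_{2}}[N_{t}]-\E^{\omega_{1}}[N_{t}]\right|\leq KL\int_{0}^{t}|\Delta(s)|ds.
\end{equation}
Here $\Delta(s)$ is the difference between the contributions of the two histories to $U_{s}$. Writing $\omega_{i}[-r,0]$ for the number of points of $\omega_{i}$ in $[-r,0]$, we have
\begin{equation}
\Delta(s)=-\int_{0}^{\infty}h'(s+r)\left(\omega_{2}[-r,0]-\omega_{1}[-r,0]\right)dr.
\end{equation}

Now work under $Q_{*}$, and let $\mathcal{F}_{t}$ be the past up to time $t$. By Theorem \ref{ergodic}, domination by $\bar{N}$ and Fatou's lemma, $N_{1}$ is square integrable. Let
\begin{equation}
v(t)=\Vert N_{t}-mt\Vert_{2},\qquad a(t)=\Vert\E[N_{t}|\mathcal{F}_{0}]-mt\Vert_{2}.
\end{equation}
The first bound in \eqref{twobounds} gives $v(t)\leq K\sqrt{mt}+a(t)$. The second, applied to two independent copies of the past, gives
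\begin{equation}\label{abound}
a(t)\leq2KL\int_{0}^{\infty}|h'(u)|\int_{(u-t)^{+}}^{u}v(r)dr\,du.
\end{equation}

By \eqref{kbounds}, $\int_{0}^{\infty}u|h'(u)|du\leq(1+c_{0})\Lone{k}<\infty$. Choose $u_{0}\geq1$ such that $2KL\int_{u_{0}}^{\infty}u|h'(u)|du\leq1/2$. Since $v$ grows at most linearly,
\begin{equation}
A_{\epsilon}=\sup_{t\geq0}\frac{v(t)}{1+\sqrt{t}+\epsilon t}
\end{equation}
is finite for each $\epsilon>0$. The inner integral in \eqref{abound} is at most
\begin{equation}
A_{\epsilon}(u\wedge t)(1+\sqrt{u}+\epsilon u)\leq A_{\epsilon}u(1+\sqrt{t}+\epsilon t).
\end{equation}
We use this for $u>u_{0}$. The part of \eqref{abound} with $u\leq u_{0}$ is at most a constant $C$, independent of $t$ and $\epsilon$. Hence $A_{\epsilon}\leq K\sqrt{m}+C+A_{\epsilon}/2$. Letting $\epsilon\downarrow0$ shows that $v(t)\leq C'(1+\sqrt{t})$. Returning to \eqref{abound},
\begin{equation}
a(t)\leq C''\int_{0}^{\infty}|h'(u)|(u\wedge t)(1+\sqrt{u})du.
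\end{equation}

The sum $\sum_{n}n^{-3/2}(u\wedge n)$ is at most a constant times $u\wedge\sqrt{u}$, and $(u\wedge\sqrt{u})(1+\sqrt{u})\leq2u$. So \eqref{mw} holds for $\Sigma_{n}=N_{n}-mn$. Since $N_{1}$ is square integrable, interpolation between integer times is negligible, and the weak convergence follows. Finally, $a(t)=o(\sqrt{t})$ by dominated convergence, and therefore $\sigma^{2}\leq K^{2}m$.
\end{proof}

\section{Concluding Remarks}

The comparison principle is not limited to Hawkes processes. In Section \ref{seccomparison} the form of the intensity entered only through \eqref{ratecomparison}. The proof therefore works for any locally bounded intensity that is a function of the ages $a_{0}\leq a_{1}\leq\cdots$ and does not decrease when the sums $\sum_{j\geq i}g(a_{j})$ increase while their total stays fixed. In other words, it works for every Schur-concave function of the numbers $g(t-\tau)$. For instance, \eqref{dynamics} may be multiplied by a bounded nondecreasing function of the time since the last point, which allows an absolute refractory period.

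Our results leave two questions open. First, Theorem \ref{uniqueness}(iii) allows a countable set of exceptional baselines. The discrete-time examples in \cite{Bramson,Hulse} suggest that this set can be nonempty for kernels with very slow decay. We do not know whether it is always empty for Omori kernels. Second, the order compares two processes at different real times. We do not know an analogue for multivariate processes, or for kernels in which fast excitation is followed by slow inhibition.

\begin{thebibliography}{99}

\bibitem{Alfonsi} Alfonsi, A., Nonnegativity preserving convolution kernels. Application to stochastic Volterra equations in closed convex domains and their approximation, arXiv:2302.07758.

\bibitem{Baccelli} Baccelli, F. and Br\'emaud, P., \emph{Elements of Queueing Theory}, 2nd edition, Springer, 2003.

\bibitem{Bordenave} Bordenave, C. and Torrisi, G. L., Large deviations of Poisson cluster processes, \emph{Stoch. Models} \textbf{23} (2007), 593--625.

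\bibitem{Bramson} Bramson, M. and Kalikow, S., Nonuniqueness in $g$-functions, \emph{Israel J. Math.} \textbf{84} (1993), 153--160.

\bibitem{Bremaud} Br\'emaud, P. and Massouli\'e, L., Stability of nonlinear Hawkes processes, \emph{Ann. Probab.} \textbf{24} (1996), 1563--1588.

\bibitem{Canadas} Ca\~nadas, O. and Friesen, M., Comparison principles for stochastic Volterra equations, arXiv:2403.15801.

\bibitem{Cattiaux} Cattiaux, P., Colombani, L. and Costa, M., Limit theorems for Hawkes processes including inhibition, \emph{Stochastic Process. Appl.} \textbf{149} (2022), 404--426.

\bibitem{Cheng} Cheng, Z. and Wang, H., Functional central limit theorems for multivariate nonlinear Hawkes processes, arXiv:2612.27784.

\bibitem{Costa} Costa, M., Graham, C., Marsalle, L. and Tran, V. C., Renewal in Hawkes processes with self-excitation and inhibition, \emph{Adv. in Appl. Probab.} \textbf{52} (2020), 879--915.

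\bibitem{Hawkes} Hawkes, A. G., Spectra of some self-exciting and mutually exciting point processes, \emph{Biometrika} \textbf{58} (1971), 83--90.

\bibitem{Oakes} Hawkes, A. G. and Oakes, D., A cluster process representation of a self-exciting process, \emph{J. Appl. Probab.} \textbf{11} (1974), 493--503.

\bibitem{Hulse} Hulse, P., An example of non-unique $g$-measures, \emph{Ergodic Theory Dynam. Systems} \textbf{26} (2006), 439--445.

\bibitem{Johansson} Johansson, A. and \"Oberg, A., Square summability of variations of $g$-functions and uniqueness of $g$-measures, \emph{Math. Res. Lett.} \textbf{10} (2003), 587--601.

\bibitem{Karabash} Karabash, D., On stability of Hawkes process, arXiv:1201.1573.

\bibitem{Kwiecinski} Kwieci\'nski, A. and Szekli, R., Compensator conditions for stochastic ordering of point processes, \emph{J. Appl. Probab.} \textbf{28} (1991), 751--761.

\bibitem{Lebowitz} Lebowitz, J. L. and Martin-L\"of, A., On the uniqueness of the equilibrium state for Ising spin systems, \emph{Comm. Math. Phys.} \textbf{25} (1972), 276--282.

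\bibitem{Ledoux} Ledoux, M., \emph{The Concentration of Measure Phenomenon}, American Mathematical Society, 2001.

\bibitem{Loynes} Loynes, R. M., The stability of a queue with non-independent inter-arrival and service times, \emph{Proc. Cambridge Philos. Soc.} \textbf{58} (1962), 497--520.

\bibitem{Marshall} Marshall, A. W., Olkin, I. and Arnold, B. C., \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd edition, Springer, 2011.

\bibitem{Peligrad} Peligrad, M. and Utev, S., A new maximal inequality and invariance principle for stationary sequences, \emph{Ann. Probab.} \textbf{33} (2005), 798--815.

\bibitem{Robert} Robert, P. and Vignoud, G., A Palm space approach to non-linear Hawkes processes, arXiv:2212.11660.

\bibitem{ZhuCLT} Zhu, L., Central limit theorem for nonlinear Hawkes processes, \emph{J. Appl. Probab.} \textbf{50} (2013), 760--771.

\bibitem{Zhu} Zhu, L., Process-level large deviations for nonlinear Hawkes point processes, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{50} (2014), 845--871.

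\end{thebibliography}

\end{document}
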